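\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IIo}{\mathring{\mathrm{II}}}
\newcommand{\IVo}{\mathring{\mathrm{IV}}}
\newcommand{\Fo}{\mathring{F}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\bL}{\bar{\Delta}}
\newcommand{\hn}{{\hat n}}
\newcommand{\hd}{\hat{D}}
\newcommand{\hdb}{\hat{\bar{D}}}
\newcommand{\Pt}{P^{\top}}
\newcommand{\Rob}{\mathsf{R}}
\newcommand{\PanE}{P_4^{\Sigma\hookrightarrow M}}
\newcommand{\YamE}{P_2^{\Sigma\hookrightarrow M}}
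\newcommand{\eqSig}{\stackrel{\Sigma}{=}}
\newcommand{\ext}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Extrinsic Paneitz operators in a geodesic scale]
{Geodesic Scales and the Tractor Formula for the Extrinsic Paneitz Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface in a conformal manifold carries an extrinsic Paneitz operator,
which acts on tractors of any type. Blitz, Gover and Waldron obtained an
explicit tractor formula for it by computer algebra. We give a short proof by
hand. It evaluates both sides of the formula at one point, in a scale where the
singular Yamabe defining density is the distance to the hypersurface. One
misprinted sign is corrected and all other coefficients are confirmed. As a
by-product we obtain the extrinsic Paneitz operator of an embedded
four-manifold, coupled to an arbitrary connection.
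\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold of dimension $n\geq3$, the square of the Laplacian can
be completed to a conformally covariant operator,
\[
P_4=\Delta^2+\nabla_a\circ\big(4P^{ab}-(n-2)Jg^{ab}\big)\circ\nabla_b
+\tfrac{n-4}{2}\big(\tfrac n2J^2-2|P|^2-(\Delta J)\big)\,,
\]
due to Paneitz~\cite{Pan} and to Fradkin and Tseytlin~\cite{FT}. When $n\neq4$,
Eastwood's formula writes $P_4$ as a multiple of $D^A\circ P_2\circ D_A$, where
$D$ is the Thomas-$D$ operator and $P_2$ the Yamabe operator; see~\cite{GP}.
The advantage of that expression is that it also acts invariantly on tractors.

There is an extrinsic version of this story for a hypersurface $\Sigma$ in a
conformal $d$-manifold $(M,\cc)$. The singular Yamabe problem determines a
defining density $\sigma$ for $\Sigma$ to high order~\cite{ACF}. Gover and
Waldron~\cite{GW,Will1,Will2} showed that the fourth power of the associated
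Laplace--Robin operator restricts to an operator
\[
\PanE:\Gamma\big(\ct^\Phi M\big[\tfrac{5-d}2\big]\big|_\Sigma\big)
\longrightarrow
\Gamma\big(\ct^\Phi M\big[\tfrac{-3-d}2\big]\big|_\Sigma\big)
\]
on any tractor bundle, called the \emph{extrinsic Paneitz operator}. The central
result of Blitz, Gover and Waldron~\cite[Theorem 7.12]{BGW} is the analog of
Eastwood's formula for $\PanE$, with all of its curvature corrections. Their
proof rests on twenty-six operator identities derived in the computer algebra
system FORM, a rewriting algorithm run in the same system, and a further machine
conversion of the output to hypersurface tractors. We know of no other proof.

Our purpose is to prove that formula by hand, in the same generality; it is
Theorem~\ref{main} below. One sign differs from the formula printed
in~\cite{BGW}. Remark~\ref{sign} shows that the printed sign cannot be right,
and that the corrected one is what a calculation in~\cite{BGW} itself requires.

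The proof has three ingredients. First, both sides of the formula are
conformally invariant, so they may be compared in a \emph{geodesic scale}, where
$\sigma$ is the distance to $\Sigma$. There $\PanE$ is read off from a three-term
Taylor expansion, and we never have to return to a general scale. Second, the
tractor bundle being acted on is treated simply as a vector bundle with a
connection. The terms involving the $W$-tractor then reduce to a few identities
for the curvature of that connection, and no Thomas-$D$ operators need to be
commuted. Third, the remaining freedom of scale makes the Schouten tensor of
$\Sigma$ vanish at the point in question. What is left is an identity between
two functions, which is checked in a table.

The closest earlier work is that of Juhl~\cite{J1,J2}, who computed $\PanE$ on
scalars by hand, as a Riemannian formula. Like Chang, McKeown and
Yang~\cite{CMY}, who treated orders two and three, he used the geodesic scale of
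Graham and Lee~\cite{GL} together with expansions in the style of Graham and
Zworski~\cite{GZ}. Relation~\eqref{trS}, the scalar case of
Equation~\eqref{P4}, and a counterpart of Equation~\eqref{Jpp} can be found
in~\cite[Section 2]{J1}. Those papers treat neither the operator on tractors nor
the tractor formula. Equation~\eqref{DTscale} is a case of formul\ae\
in~\cite{Will2}. All of these are rederived below. We take from the literature
only standard Riemannian geometry, and the definitions and basic properties of
the objects in the statement, which are recalled in Section~\ref{Bground}.

The expansion of $\PanE$ also works in the critical dimension $d=5$,
which~\cite{BGW} reaches by dimensional continuation for three kinds of
argument. It gives the following general result.

\begin{corollary}\label{five}
Let $d=5$ and $g\in\cc$. Let $\cV$ be a tractor bundle, or any vector bundle
over $M$ with a connection, and let $\Omega$ be its curvature. Then on sections
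of $\cV|_\Sigma$,
\begin{align*}
\PanE={}&\bL^2+\bn^a\circ\big(4\bar P_{ab}-2\bar J\bar g_{ab}+8\IIo{}^2_{ab}
+12\Fo_{ab}+\tfrac16K\bar g_{ab}\big)\circ\bn^b\\
&+4A^a\bn_a+2(\bn_aA^a)+4\,\Omega_\hn{}^a\,\Omega_{\hn a}\,,
\end{align*}
where $A_a=(\nabla_\hn\Omega)_{\hn a}+2H\Omega_{\hn a}-3\IIo{}_a^b\,\Omega_{\hn b}$.
\end{corollary}

\subsection{Riemannian conventions}

All structures are smooth and our signs are those of~\cite{BGW}. Throughout,
\[
n:=d-1\,,\qquad w:=\tfrac{5-d}2=2-\tfrac n2\,.
\]
Greek, lower case Latin and capital Latin indices refer to $TM$, $T\Sigma$ and
tractors, respectively. We set
$[\nabla_\mu,\nabla_\nu]v^\rho=R_{\mu\nu}{}^\rho{}_\lambda v^\lambda$, and define
the Weyl, Schouten and Cotton tensors by
\[
R_{\mu\nu\rho\lambda}=W_{\mu\nu\rho\lambda}+2g_{\rho[\mu}P_{\nu]\lambda}
-2g_{\lambda[\mu}P_{\nu]\rho}\,,\qquad
C_{\mu\nu\rho}=2\nabla_{[\mu}P_{\nu]\rho}\,.
\]
Thus $Ric=(n-1)P+Jg$, where $J=\tr P$. An index $\hn$ means contraction with the
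unit normal, $\top$ means projection to $T\Sigma$, and a bar marks quantities of
the induced metric $\bar g$. The Levi-Civita connection $\bn$ of $\bar g$, and
$\bL=\bn^a\bn_a$, are always coupled to the \emph{restrictions of the bulk
connections} on bundles over $M$. A dot is a full contraction and juxtaposition
is the matrix product, so that $Q^2_{ab}=Q_a^cQ_{cb}$ and $|Q|^2=Q\cdot Q$. For a
symmetric tensor $Q$ on $\Sigma$ we abbreviate
\[
\langle Q\rangle:=\bn_a\circ Q^{ab}\circ\bn_b\,.
\]

\section{Background}\label{Bground}

We begin with tractor calculus; see~\cite{BEG,GP}. A metric $g\in\cc$ trivializes
the density bundles and splits a section of the standard tractor bundle $\ct M$
as $\tau^+Y+\tau^\mu Z_\mu+\tau^-X$. The nonzero inner products are $X\cdot Y=1$
and $Z_\mu\cdot Z_\nu=g_{\mu\nu}$, and the tractor connection is given by
\begin{equation}\label{conn}
\nabla_\mu X=Z_\mu\,,\qquad
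\nabla_\mu Z_\nu=-g_{\mu\nu}Y-P_{\mu\nu}X\,,\qquad
\nabla_\mu Y=P_\mu^\nu Z_\nu\,.
\end{equation}
Let $\cV$ be a vector bundle with a connection, such as a tensor tractor bundle
$\ct^\Phi M$, and let $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ be its curvature.
On sections of $\cV$ of weight $v$, the conformally invariant Thomas-$D$ operator
is
\begin{equation}\label{D}
\hd_A=vY_A+Z_A^\mu\nabla_\mu-\tfrac1mX_A(\Delta+vJ)\,,\qquad m:=d+2v-2\neq0\,.
\end{equation}
For $d\neq4$ there is an invariant $\operatorname{End}\cV$-valued skew tractor
$\cW_{AB}$ of weight $-2$, with components
\begin{equation}\label{W}
\cW(X,\cdot)=0\,,\qquad\cW(Z_\mu,Z_\nu)=\Omega_{\mu\nu}\,,\qquad
\cW(Z_\mu,Y)=y_\mu:=\tfrac1{d-4}\nabla^\nu\Omega_{\nu\mu}\,.
\end{equation}
When $\cV=\ct M$ this is the \emph{$W$-tractor} $W_{AB}{}^C{}_D$, namely that
of~\cite[Section 2]{GP} divided by $d-4$. It is trace-free and has the symmetries
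of the Weyl tensor. When $\cV=\ct^\Phi M$ we have $\cW_{AB}=W_{AB}{}^\sharp$, where
$\sharp$ means that the last two indices act as an endomorphism on each index of
the tractor that follows. Recall also that
$\nabla^\mu\nabla^\nu\Omega_{\mu\nu}=0$ for any connection on any Riemannian
manifold.

Let $\sigma$ be a weight one defining density for $\Sigma$ and put
$I:=\hd\sigma$. It is a \emph{unit conformal defining density} if $I^2=1$. We
shall only use
\begin{equation}\label{unit}
I^2=1+\cO(\sigma^5)\,,
\end{equation}
which can always be arranged when $d\geq5$~\cite{ACF,Will1}. The extrinsic Yamabe
and Paneitz operators are
\[
\YamE:=(I\cdot\hd)^2\big|_\Sigma\ \text{ at weight }w-1\,,\qquad
\PanE:=(I\cdot\hd)^4\big|_\Sigma\ \text{ at weight }w\,,
\]
and, for $m\neq0,1,2$, the \emph{tangential Thomas-$D$ operator} is
\begin{equation}\label{DT}
\hd^T_A:=\hd_A-I_A\,I\cdot\hd+\tfrac1{m-1}X_A(I\cdot\hd)^2\,.
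\end{equation}
At weight $w-1$, where $m=1$, it only occurs contracted with tractors that
annihilate $X_A$. As in~\cite{BGW}, the last term is then omitted.

\subsection{Conformal embeddings}

Write the second fundamental form as $(\nabla\hn)^\top=\IIo+H\bar g$ with $\IIo$
trace-free. The rigidity density and the Fialkow tensor are
\[
K:=|\IIo|^2\,,\qquad F:=\Pt-\bar P+H\IIo+\tfrac12H^2\bar g\,,
\]
and $\Fo$ is the trace-free part of $F$. The fourth fundamental form used
in~\cite{BGW} is
\begin{equation}\label{IV}
\begin{split}
\IVo_{ab}:={}&-(d-4)\big[(d-5)\big(C^\top_{\hn(ab)}+HW_{\hn ab\hn}\big)
+\bn^cW^\top_{c(ab)\hn}\big]+2W_{c\hn\hn(a}\IIo{}^c_{b)\circ}\\
&+(d-6)\bar W^c{}_{ab}{}^e\,\IIo_{ce}+(d^2-7d+18)\Fo_{c(a}\IIo{}^c_{b)\circ}
+\tfrac{d^3-10d^2+25d-10}{(d-1)(d-2)}K\IIo_{ab}\,,
\end{split}
\end{equation}
where $\circ$ denotes the trace-free part. The tensors $\IIo$, $F$ and the square
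bracket above are conformally invariant~\cite[Section 1]{BGW0}, and hence so is
$\IVo$.

\subsection{Hypersurface tractor calculus}

The normal tractor is $N:=I|_\Sigma=Z_\hn-HX$. Its orthogonal complement is
canonically isomorphic to $\ct\Sigma$, and in a scale with $H=0$ the isomorphism
identifies the $X$, $Y$, $Z_a$ of $\Sigma$ with those of $M$;
see~\cite[Theorem 6.4]{CG}. We denote the intrinsic tractor connection, Thomas-$D$
operator and $W$-tractor of $\Sigma$ by $\nabla^\Sigma$, $\hdb$ and
$\bar W_{ABCD}$.

A trace-free symmetric tensor $Q_{ab}$ of weight $v+2$ invariantly determines a
symmetric tractor $\bar q(Q)$ of weight $v$; see~\cite[Section 2.2]{BGW}. It
annihilates $X$ and $N$, and with $k:=n+v\neq0,1$,
\begin{equation}\label{q}
\bar q(Q)(Z_a,Z_b)=Q_{ab}\,,\quad
\bar q(Q)(Z_a,Y)=-\tfrac1k\bn\cdot Q_a\,,\quad
\bar q(Q)(Y,Y)=\tfrac{\bn\cdot\bn\cdot Q+k\bar P\cdot Q}{k(k-1)}\,.
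\end{equation}
The tractors $L^{AB}$, $F^{AB}$ and $J^{AB}$ are $\bar q(\IIo)$, $\bar q(\Fo)$ and
$\bar q(\IVo)$, with $v=-1,-2,-3$. Since these and $\bar W_{ABCD}$ annihilate $X$,
any complete contraction of them equals the same contraction of $\IIo$, $\Fo$,
$\IVo$ and $\bar W_{abcd}$.

\section{Proofs}\label{prufs}

We first record what happens in a geodesic scale. Theorem~\ref{main} then follows
by adding up terms. We assume $d\geq5$ in Lemmas~\ref{scale} and~\ref{ops}, and
$d\geq8$ in the other lemmas.

\subsection{Consequences of a geodesic scale}

Fix a metric $\bar g$ in the conformal class of $\Sigma$. Let $\tilde g\in\cc$
induce it, and let the function $s$ represent $\sigma$ in the scale $\tilde g$. In
the scale $g=e^{2\omega}\tilde g$ the density $\sigma$ is represented by
$r=e^\omega s$, and the condition $|\ext r|_g=1$ reads
\[
2\tilde g(\ext s,\ext\omega)+s|\ext\omega|^2_{\tilde g}
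=(1-|\ext s|^2_{\tilde g})/s\,.
\]
The right side is smooth by~\eqref{unit}. This first order equation is
non-characteristic, so it has a local solution with $\omega|_\Sigma=0$~\cite{GL}.
We work from now on in the resulting \emph{geodesic scale}
\[
g=\ext r^2+g_r\,,\qquad g_0=\bar g\,,\qquad\hn=\partial_r\,.
\]
Let $S:=\nabla\hn$ be the shape operator of the level sets of $r$. Since
$I=rY+Z_\hn-\frac1d(\tr S+rJ)X$, Condition~\eqref{unit} becomes
\begin{equation}\label{trS}
\tr S=-rJ+\cO(r^4)\,.
\end{equation}
In particular $H=0$, $N=Z_\hn$ and $S|_\Sigma=\IIo$, so along $\Sigma$ we write $S$
for $\IIo$. Set
\[
p_a:=P_{a\hn}\,,\qquad\kappa:=\tfrac{K}{2(n-1)}\,.
\]
A prime denotes $\partial_r$, with $p$ viewed as a one-form and $S$, $\Pt$ as
endomorphisms.

\subsubsection{Curvature identities}

\begin{lemma}\label{scale}
Along $\Sigma$,
\begin{gather*}
P_{\hn\hn}=-2\kappa\,,\qquad\bn\cdot S=(n-1)p\,,\qquad J=\bar J-\kappa\,,\qquad
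\tr F=\kappa\,,\\
S'=\kappa\bar g-\bar P-(n-1)F\,,\qquad
W_{\hn ab\hn}=S^2_{(ab)\circ}-(n-2)\Fo_{ab}\,.
\end{gather*}
\end{lemma}

\begin{proof}
The normal, mixed and tangential parts of the Ricci tensor of $\ext r^2+g_r$ are
$-\tr S'-|S|^2$, $\dv S-\ext\tr S$ and $Ric^{g_r}-S'-(\tr S)S$, where $\dv$ and
$\ext$ act on the level sets. By~\eqref{trS} we have, modulo $\cO(r^3)$,
\begin{align}
(n-1)P_{\hn\hn}&=rJ'-|S|^2\,,\label{Rnn}\\
(n-1)p&=\dv S+r\,\ext J\,,\label{Rna}\\
(n-1)\Pt+J\operatorname{Id}&=Ric^{g_r}-S'+rJS\,.\label{Rab}
\end{align}
Put $r=0$. The first two equations give the first two claims. The trace of the
third gives $J=\bar J-\kappa$, so $F=\Pt-\bar P$ has trace $\kappa$. The third
equation itself then gives $S'$. The last claim is the trace-free part of the
Riccati equation
$S'_{ab}+S^2_{ab}=R_{\hn ab\hn}=W_{\hn ab\hn}-P_{ab}-P_{\hn\hn}\bar g_{ab}$.
\end{proof}

Three scalars will have to be compared at the end. We express them using
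\[
\gamma:=S^{ab}C_{\hn ab}\,,\qquad x:=S\cdot\bL S\,,\qquad u:=S^{ab}\bn_ap_b\,,
\qquad\varpi:=S^{ac}S^{be}\bar W_{abce}\,,
\]
and note that
\begin{equation}\label{easy}
\bn\cdot(Sp)=u+(n-1)|p|^2\,,\qquad F=\Fo+\tfrac\kappa n\bar g\,.
\end{equation}

\begin{lemma}\label{scalars}
At a point of $\Sigma$ where $\bar P=0$,
\begin{align}
(n-3)J''={}&(n-1)\big(\gamma-5u-S^2\cdot\Fo-\bn\cdot\bn\cdot F\big)
-(n-1)^2\big(|\Fo|^2+2|p|^2\big)\notag\\
&+2x+4\varpi-\tfrac12\bL K-K^2+\tfrac{n-3}n\kappa^2\,,\label{Jpp}\\[1mm]
L^{AB}J_{AB}={}&-(n-3)\big((n-4)\gamma+x-nu\big)-2(n-4)\varpi+2\tr S^4\notag\\
&+(n^2-7n+16)S^2\cdot\Fo+\tfrac{n^3-7n^2+6n+8}{n(n-1)}K^2\,,\label{LJ}\\[1mm]
|\hdb L|^2={}&\tfrac12\bL K-\tfrac{n-6}{n-4}\big(x-4u+2(n-4)|p|^2\big)\,.\label{DL}
\end{align}
\end{lemma}

\begin{proof}
At such a point $\Pt=F$ and $J=-\kappa$, and commuting derivatives gives
\begin{equation}\label{comm}
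S^{ab}\bn^c\bn_aS_{bc}=(n-1)u-\varpi\,.
\end{equation}

The normal part of the Bianchi identity $\nabla^\mu P_{\mu\nu}=\nabla_\nu J$ is
$J'=P_{\hn\hn}'+P_{\hn\hn}\tr S+\dv p-S\cdot\Pt$. Differentiate it once
and~\eqref{Rnn} twice, and eliminate $P_{\hn\hn}''$:
\[
(n-3)J''=-2|S'|^2-2S\cdot S''+JK+(n-1)\big(\dv p-S\cdot\Pt\big)'\,.
\]
Taking $S''$ from the derivative of~\eqref{Rab}, this becomes
\[
(n-3)J''=-2|S'|^2-(n-1)S'\cdot F+\kappa K-2S\cdot(Ric^{g_r})'
+(n-1)\big(S\cdot(\Pt)'+(\dv p)'\big)\,.
\]
The terms on the right are
\begin{align*}
2|S'|^2+(n-1)S'\cdot F&=(n-1)^2|\Fo|^2+\tfrac{n+1}n\kappa^2\,,\\
S\cdot(Ric^{g_r})'&=S^{ab}\big(2\bn^c\bn_aS_{bc}-\bL S_{ab}\big)
=2(n-1)u-2\varpi-x\,,\\
S\cdot(\Pt)'&=\gamma+S^{ab}(\nabla_aP)_{\hn b}=\gamma+u-S^2\cdot F-2\kappa K\,,\\
(n-1)(\dv p)'&=-(n-1)\bn\cdot\bn\cdot F-\tfrac12\bL K-2(n-1)\bn\cdot(Sp)\,.
\end{align*}
The first line uses $S'=\frac\kappa n\bar g-(n-1)\Fo$ at our point. The second is
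the standard first variation of the Ricci tensor~\cite[Theorem 1.174]{Besse} in the
trace-free direction $g_r'=2S$. The third is the definition of the Cotton tensor.
For the fourth, the same variation of the Christoffel symbols gives
$(\dv p)'=\bn\cdot(p'-2Sp)$ and $(\dv S)'=\bn\cdot S'-\frac12\bn K$. Hence,
by~\eqref{Rna}, Lemma~\ref{scale} and $\bn\cdot\bar P=\bn\bar J$, we have
$(n-1)p'=-(n-1)\bn\cdot F-\frac12\bn K$ everywhere on $\Sigma$. Adding up and
using~\eqref{easy} gives~\eqref{Jpp}.

The Codazzi equation $W_{cab\hn}=2\bn_{[c}S_{a]b}-2\bar g_{b[c}p_{a]}$
and~\eqref{comm} give $S^{ab}\bn^cW^\top_{cab\hn}=x-nu+\varpi$. Now
contract~\eqref{IV} with $S$, using $\bar W_{cabe}S^{ab}S^{ce}=-\varpi$ and the
formula for $W_{\hn ab\hn}$ in Lemma~\ref{scale}. The result is~\eqref{LJ}.

Finally let $T_c:=\nabla^\Sigma_cL$. By~\eqref{conn} on $\Sigma$ and~\eqref{q}, we
have $T_c(X,X)=0$ and
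\begin{align*}
T_c(Z_a,Z_b)&=\bn_cS_{ab}-2\bar g_{c(a}p_{b)}\,,&T_c(Z_a,X)&=-S_{ac}\,,\\
T_c(Z_a,Y)&=-\bn_cp_a+\bar g_{ac}L(Y,Y)\,,&T_c(X,Y)&=p_c\,.
\end{align*}
So $|T|^2=|\bn S|^2+4u-2(n-4)|p|^2$. As $|L|^2=|S|^2=K$, it follows that
\[
L\cdot\Delta^\Sigma L=\tfrac12\bL K-|T|^2=x-4u+2(n-4)|p|^2\,.
\]
By~\eqref{D} on $\Sigma$, $|\hdb L|^2=|T|^2+\frac2{n-4}L\cdot\Delta^\Sigma L$, which
is~\eqref{DL}.
\end{proof}

\subsubsection{Operator identities along $\Sigma$}

The curvature of $\cV$ enters through $\Omega_{ab}$ and the
$\operatorname{End}\cV$-valued one-forms
\[
E_a:=\Omega_{\hn a}\,,\qquad\dot E_a:=(\nabla_\hn\Omega)_{\hn a}\,,\qquad
A:=\dot E-3SE\,,\qquad\delta_b:=\bn^a\Omega_{ab}\,.
\]
Note that $\bn\cdot\delta=0$.

\begin{lemma}\label{ops}
Along $\Sigma$, with $\hd^T$ acting at weight $v$,
\begin{gather}
\YamE=-\big(\bL+(w-1)J\big)\,,\qquad
\hd^T=vY+Z^a\bn_a-\tfrac1{n+2v-2}X(\bL+vJ)\,,\label{DTscale}\\[1mm]
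\begin{split}
\PanE={}&\big(\bL+(w-2)J\big)\big(\bL+wJ\big)-2(\bn J)\cdot\bn
+\langle8S^2-4S'\rangle+2wJ''\\
&+4A\cdot\bn+2(\bn\cdot A)+4E\cdot E\,.
\end{split}\label{P4}
\end{gather}
\end{lemma}

\begin{proof}
Identify the fibers of $\cV$ by parallel transport along the $r$-lines. Then
$\Delta=\partial_r^2+(\tr S)\partial_r+\Delta_r$, where $\Delta_r$ is the coupled
Laplacian of a level set. By~\eqref{D} and~\eqref{trS}, $m\,I\cdot\hd$ equals
\[
\Rob_m:=m\partial_r-r\partial_r^2+r^2J\partial_r-r(\Delta_r+vJ)
\]
up to terms with coefficients $\cO(r^4)$. Those terms do not contribute, since
each factor $I\cdot\hd$ lowers the order of vanishing along $\Sigma$ by at most
one. Thus $(I\cdot\hd)^2\eqSig\partial_r^2-\frac1m(\partial_r^2+\bL+vJ)$. Taking
$m=1$ gives $\YamE$, and substituting in~\eqref{DT} gives $\hd^T$.

Next, $9\PanE\eqSig\Rob_{-3}\Rob_{-1}\Rob_1\Rob_3$. Since
$\Rob_m\circ r=r\Rob_{m-2}+m$ and $3+1-1-3=0$, this product preserves divisibility
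by $r$. We may therefore extend a section $f$ off $\Sigma$ as we please. Write
$\Delta_r+wJ=\square_0+r\square_1+r^2\square_2+\cdots$. Then
\[
\Rob_3\big(f+\tfrac{r^2}4\square_0f+\tfrac{r^3}3\square_1f\big)=-r^3\psi\,,\qquad
\psi\eqSig\tfrac14(\square_0-2J)\square_0f+\square_2f\,.
\]
Because $\Rob_m(r^k\psi)=k(m+1-k)r^{k-1}\psi+\cO(r^k)$, the other three factors
contribute $(-3)(-4)(-3)$. Hence
\[
\PanE=(\square_0-2J)\square_0+4\square_2\,.
\]
To find $\square_2$, write the connection on a level set as $\bn+\alpha$ and its
volume form as $e^\ell$ times that of $\bar g$. Then
$\Delta_r=\big(\bn_a+\alpha_a+(\bn_a\ell)\big)\circ g_r^{ab}\circ(\bn_b+\alpha_b)$.
From $\alpha_a'=\Omega_{\hn a}$, $\ell'=\tr S$ and $(g_r^{-1})'=-2Sg_r^{-1}$ we get,
modulo $\cO(r^3)$,
\[
\alpha=rE+\tfrac{r^2}2(\dot E+SE)\,,\qquad\ell=-\tfrac{r^2}2J\,,\qquad
g_r^{-1}=\bar g^{-1}-2rS+r^2(2S^2-S')\,.
\]
The coefficient of $r^2$ is therefore
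\[
\square_2=\langle2S^2-S'\rangle-\tfrac12(\bn J)\cdot\bn+A\cdot\bn
+\tfrac12(\bn\cdot A)+E\cdot E+\tfrac w2J''\,.\qedhere
\]
\end{proof}

The next two lemmas come from differentiating a single tractor. Along $\Sigma$,
Equation~\eqref{conn} reads
\begin{equation}\label{frame}
\begin{aligned}
\bn_aX&=Z_a\,,&\qquad\bn_aZ_b&=-\bar g_{ab}Y-P_{ab}X-S_{ab}N\,,\\
\bn_aY&=P_a^bZ_b+p_aN\,,&\bn_aN&=S_a^bZ_b-p_aX\,.
\end{aligned}
\end{equation}
Let $f$ be a section of $\cV[w]|_\Sigma$ and put $\phi:=-\frac12(\bL+wJ)f$. Then
\begin{equation}\label{U}
\begin{split}
U:=\hd^Tf&=wfY+(\bn^af)Z_a+\phi X\,,\\
\bn_aU&=(w-1)(\bn_af)Y+\beta_{ab}Z^b-\xi_aN+(\bn_a\phi-P_a^b\bn_bf)X\,,
\end{split}
\end{equation}
where
\[
\beta_{ab}:=\bn_a\bn_bf+wP_{ab}f+\bar g_{ab}\phi\,,\qquad
\xi_a:=S_a^b\bn_bf-wp_af\,.
\]
We will often use $2(w-1)=2-n$ and $\tr\Pt=J+2\kappa$.

\begin{lemma}\label{lead}
Along $\Sigma$,
\[
\PanE-\tfrac8{d-5}\hd^{TA}\circ\YamE\circ\hd^T_A
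=\langle c_1S^2+c_2\Fo+c_3K\bar g\rangle+\mathcal C+\mathcal S\,,
\]
where
\begin{gather*}
c_1=\tfrac{4(2n-9)}{n-4}\,,\qquad c_2=\tfrac{4(n-2)(n-5)}{n-4}\,,\qquad
c_3=\tfrac{2(n^2-6n+10)}{n(n-1)(n-4)}\,,\\
\mathcal C=4A\cdot\bn+2(\bn\cdot A)+4E\cdot E
+\tfrac2w\big(\Omega^{ab}\Omega_{ab}+\delta\cdot\bn\big)\,,\\
\mathcal S=2w\big(J''-|\Pt|^2-|p|^2+2\kappa J\big)
-2\bn\cdot(\bn\cdot F+Sp)+12\kappa^2\in C^\infty\Sigma\,.
\end{gather*}
\end{lemma}

\begin{proof}
Let $V:=-\YamE U=(\bL+(w-1)J)U$, and let $V^+$, $V^a$, $V^-$ be its coefficients
of $Y$, $Z_a$, $X$. By~\eqref{frame},
\[
Z^a\cdot\bn_aV=\bn_aV^a+nV^-+(J+2\kappa)V^+\,,\qquad
X\cdot\bL V=\bL V^+-\bn_aV^a-Z^a\cdot\bn_aV\,.
\]
Now $V$ has weight $v=w-3$, for which $n+2v-2=-4$, and $\frac8{d-5}=-\frac4w$.
So~\eqref{DTscale} gives
\begin{equation}\label{Lam}
\tfrac8{d-5}\hd^{TA}\YamE\hd^T_Af=\tfrac4w\hd^{TA}V_A
=-2V^-+\tfrac2w\bn_aV^a+\tfrac1w(\bL+wJ+6\kappa)V^+\,.
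\end{equation}
Put
\[
G:=S^2+(n-2)F-\kappa\bar g=S^2-S'-\Pt\,,\qquad
\eta:=\bn\cdot\Pt-\bn J+Sp=\bn\cdot F+\bn\kappa+Sp\,.
\]
Taking the divergence of~\eqref{U}, we find
\begin{align*}
V^+&=(w-1)(\bL+wJ)f-\beta^a_a=-2w\kappa f\,,\\[1mm]
V_b&=\bn^a\beta_{ab}+(w-2)P_b^a\bn_af-S_b^a\xi_a+\bn_b\phi+(w-1)J\bn_bf\\
&=-G_b^a\bn_af+w\eta_bf+2\Omega_{ab}\bn^af+\delta_bf\,,\\[1mm]
V^-&=\bL\phi-\langle\Pt\rangle f-P^{ab}\beta_{ab}+p\cdot\xi+(w-1)J\phi\\
&=\big(\bL+(w-2)J-2\kappa\big)\phi-2\langle\Pt\rangle f+(\eta+\bn J)\cdot\bn f
-w\big(|\Pt|^2+|p|^2\big)f\,.
\end{align*}
For $V_b$ we used
$[\bL,\bn_b]f=\big((n-2)\bar P_{ab}+\bar J\bar g_{ab}+2\Omega_{ab}\big)\bn^af+\delta_bf$.
Next,
\[
\bn^bV_b=-\big(\langle G\rangle+\Omega^{ab}\Omega_{ab}+\delta\cdot\bn\big)f
+w\bn\cdot(\eta f)\,.
\]
Insert these in~\eqref{Lam}. The terms $\eta\cdot\bn f$ cancel, and
$\kappa\bL+\bL\circ\kappa=2\langle\kappa\bar g\rangle+(\bL\kappa)$. So the operator
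in~\eqref{Lam} is
\begin{multline*}
\big(\bL+(w-2)J\big)\big(\bL+wJ\big)-2(\bn J)\cdot\bn
+\big\langle4\Pt-4\kappa\bar g-\tfrac2wG\big\rangle\\
-\tfrac2w\big(\Omega^{ab}\Omega_{ab}+\delta\cdot\bn\big)+2wJ''-\mathcal S\,.
\end{multline*}
Subtract this from~\eqref{P4}. The tensor left inside $\langle\ \rangle$ is
$(4+\frac2w)G+4S^2+4\kappa\bar g$. Since $4+\frac2w=\frac{4(n-5)}{n-4}$ and
$G=S^2+(n-2)\Fo-\frac{2\kappa}n\bar g$, it equals $c_1S^2+c_2\Fo+c_3K\bar g$.
\end{proof}

\begin{lemma}\label{lower}
Let $\Theta:=(SE)\cdot\bn-w\,p\cdot E$. On sections of $\cV[w]|_\Sigma$, at a point
where $\bar P=0$,
\begin{align}
\big(L^{AC}L_C^B\hd^T_A+L_{AC}(\hdb^AL^{CB})\big)\hd^T_B
&=\langle S^2\rangle+w\big(S^2\cdot F-\bn\cdot(Sp)-w|p|^2\big)\,,\label{e1}\\
F^{AB}\hd^T_A\hd^T_B
&=\langle\Fo\rangle+w\big(|\Fo|^2-\tfrac1{2(n-3)}\bn\cdot\bn\cdot\Fo\big)\,,\label{e2}\\
(\hdb^AK)\hd^T_A
&=\langle K\bar g\rangle-w\big(\kappa K+\tfrac1{n-6}\bL K\big)\,,\label{e3}\\[2mm]
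\cW^{AB}\hd^T_A\hd^T_B&=\tfrac12\Omega^{ab}\Omega_{ab}+\Theta\,,\label{w1}\\
N_BL^A_C\cW^{BC}\hd^T_A&=\Theta\,,\label{w2}\\
\cW_N{}^B\cW_{NB}&=E\cdot E\,,\label{w3}\\
N_BL_{AC}(\hd^A\cW^{BC})&=\bn\cdot(SE)-(n-4)\,p\cdot E\,,\label{w4}\\
(n-3)N_BN^C(\hd_C\cW^{BA})\hd^T_A
&=\big((n-4)\dot E+SE-\delta\big)\cdot\bn\notag\\
&\quad-w\big(\bn\cdot(\dot E-SE)+(n-3)\,p\cdot E\big)\,.\label{w5}
\end{align}
\end{lemma}

\begin{proof}
If a two-index tractor $Q$ annihilates $X$, then
\begin{equation}\label{QDD}
Q^{AB}\hd^T_A\hd^T_Bf=(w-1)Q(Y,U)+Q(Z^a,\bn_aU)\,.
\end{equation}
If $Q$ is also symmetric and annihilates $N$, then by~\eqref{U} this equals
\begin{equation}\label{QDDs}
Q(Z^a,Z^b)\beta_{ab}-(n-2)Q(Z^a,Y)\bn_af+w(w-1)Q(Y,Y)f\,.
\end{equation}
With~\eqref{q} this gives~\eqref{e2}. Equation~\eqref{e3} is the contraction of $U$
with $\hdb K=-2KY+(\bn^aK)Z_a-\frac1{n-6}(\bL K)X$.

Write $\equiv$ for equality modulo $X$. Viewing $L$ as an endomorphism,
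\begin{align*}
LZ_a&=S_a^bZ_b-p_aX\,,&L^2Z_a&=S^2_{ab}Z^b-(Sp)_aX\,,\\
LY&\equiv-p^aZ_a\,,&L^2Y&=-(Sp)^aZ_a+|p|^2X\,.
\end{align*}
Hence $\nabla^\Sigma_a(LZ^a)\equiv-(n-2)LY$, and the tractor $L_{AC}\hdb^AL^{CB}$ is
\begin{align*}
(\nabla^\Sigma_aL)LZ^a-L^2Y&=\nabla^\Sigma_a(L^2Z^a)+(n-3)L^2Y\\
&=-KY+\big(\bn\cdot S^2-(n-2)Sp\big)^aZ_a+\big((n-3)|p|^2-\bn\cdot(Sp)\big)X\,.
\end{align*}
Contracting with $U$ and adding~\eqref{QDDs} for $Q=L^2$ gives~\eqref{e1}.

Now use~\eqref{W}. In~\eqref{QDD} with $Q=\cW$ the two terms containing $y$ cancel.
What remains is $\Omega^{ab}\beta_{ab}+E\cdot\xi$, and $E\cdot\xi=\Theta f$. This
proves~\eqref{w1}. Equations~\eqref{w2} and~\eqref{w3} follow from
$LU\equiv\xi^aZ_a$ and $\cW(N,\cdot)\equiv E^aZ_a$. By~\eqref{frame},
\[
(\bn_a\cW)(N,X)=-E_a\,,\qquad
(\bn_a\cW)(N,Z_b)=\bn_aE_b-S_a^c\Omega_{cb}+\bar g_{ab}y_\hn\,.
\]
So the left side of~\eqref{w4} is
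$(\bn_a\cW)(N,LZ^a)-2\cW(N,LY)=S^{ab}\bn_aE_b+3\,p\cdot E$, which equals the right
side because $\bn\cdot S=(n-1)p$.

Lastly $N^C\hd_C=\nabla_\hn$, and by~\eqref{conn},
\[
(\nabla_\hn\cW)(N,X)=0\,,\quad(\nabla_\hn\cW)(N,Z_a)=\dot E_a-y_a\,,\quad
(\nabla_\hn\cW)(N,Y)=\nabla_\hn y_\hn-p\cdot E\,.
\]
Splitting $\nabla^\nu\Omega_{\nu a}$ into normal and tangential parts gives
$(n-3)y_a=\dot E_a+\delta_a-(SE)_a$. Also $\nabla^\mu y_\mu=0$ and $H=0$ give
$\nabla_\hn y_\hn=-\bn^ay_a$. Contracting with $U$ proves~\eqref{w5}.
\end{proof}

\subsection{The boundary tractor formula}

\begin{theorem}[Blitz--Gover--Waldron~\cite{BGW}, with one sign corrected]\label{main}
Suppose $d\geq8$ and that $\sigma$ is a unit conformal defining density for
$\Sigma\hookrightarrow(M^d,\cc)$. For every tractor type $\Phi$, the following
holds on sections of $\ct^\Phi M[\frac{5-d}2]|_\Sigma$:
\begin{align*}
\PanE\eqSig{}&\tfrac8{d-5}\,\hd^{TA}\circ\YamE\circ\hd^T_A\\
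&+\Big(\tfrac{4(2d-11)}{d-5}L^{AC}L_C^B+\tfrac{4(d-3)(d-6)}{d-5}F^{AB}
-\tfrac8{d-5}W^{AB\,\sharp}\Big)\circ\hd^T_A\circ\hd^T_B\\
&+\Big(\tfrac{4(2d-11)}{d-5}L_{BC}(\hdb^BL^{CA})
+\tfrac{2(d^2-8d+17)}{(d-1)(d-2)(d-5)}(\hdb^AK)
+\tfrac{4(3d-16)}{d-5}N_BL_{CD}W^{BCDA}\\
&\qquad-\tfrac{4(3d-16)}{d-5}N_BL^A_CW^{BC\,\sharp}
+\tfrac{4(d-4)}{d-5}N_BN^C(\hd_CW^{BA}{}_{\cdot\,\cdot})^\sharp\Big)\circ\hd^T_A\\
&+\tfrac{2d^4-21d^3+95d^2-200d+152}{(d-1)(d-2)^2(d-4)^2}K^2
+\tfrac{d-2}{(d-4)^2}L^{AB}J_{AB}-\tfrac{2(d-2)}{(d-4)^2}\tr L^4\\
&+\tfrac{2(2d^3-27d^2+118d-172)}{(d-4)^2}L^{AB}F_{BC}L^C_A
+\tfrac{(3d-16)(d-3)^2}{d-4}F^{AB}F_{AB}\\
&-\tfrac{2(d-5)(d-6)}{(d-4)^2}L^{AC}L^{BD}\bar W_{ABCD}
+\tfrac{(d-5)(d-8)}{(d-4)(d-7)}(\hdb_AL_{BC})(\hdb^AL^{BC})\\
&+4W_N{}^{B\,\sharp}\circ W_{NB}{}^\sharp
-4N_BL_{AC}(\hd^AW^{BC}{}_{\cdot\,\cdot})^\sharp\,.
\end{align*}
\end{theorem}

\begin{remark}\label{sign}
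The coefficient of $\hdb^AK$ above is $c_3$. The arXiv text of~\cite{BGW} has
$-c_3$ there, and is otherwise the same. By~\eqref{e3} the two right sides differ
by an operator with leading term $2c_3K\bL$, so the printed version fails wherever
$\IIo\neq0$. It is evidently a misprint. In continuing their formula to $d=7$, the
authors of~\cite{BGW} combine the poles of $\hdb K$ and $|\hdb L|^2$, and they
report the coefficient on the right of
\[
\tfrac{d^2-8d+17}{(d-1)(d-2)(d-7)}+\tfrac{(d-5)(d-8)}{2(d-4)(d-7)}
=\tfrac{d^3-7d^2+8d+8}{2(d-1)(d-2)(d-4)}\,.
\]
The first term comes from $+c_3$. With $-c_3$ the poles would not cancel.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Both sides are conformally invariant, so it is enough to compare them at an
arbitrary point of $\Sigma$ in one scale. Rescaling $\bar g$ by $e^{2\omega}$, where
$\ext\omega=0$ and $\bn\bn\omega=\bar P$ at that point, we arrange that $\bar P=0$
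there. We use the corresponding geodesic scale and take $\cV=\ct^\Phi M$. We must
show that the terms after the first line add up to the right side of
Lemma~\ref{lead}.

\smallskip
\emph{Terms containing the bulk $W$-tractor.} The operation $\sharp$ acts on $\cV$,
and also on any index created by the operators to its right. In all terms but one,
the latter action produces only traces of $W$, which vanish. The exception is
\[
N_BL^A_CW^{BC\,\sharp}\circ\hd^T_A
=N_BL^A_C\cW^{BC}\hd^T_A+N_BL_{CD}W^{BCDA}\hd^T_A\,,
\]
whose last term cancels the term of the same form in the theorem. We are left
with~\eqref{w1}--\eqref{w5}, with respective coefficients $\frac4w$, $-12-\frac2w$,
$4$, $-4$ and $-\frac2w$. Their sum is
\[
\tfrac2w\Omega^{ab}\Omega_{ab}+\big(\tfrac2w-12\big)\Theta
+\big(4\dot E+\tfrac2w(\delta-SE)\big)\cdot\bn+2(\bn\cdot A)
+(6n-22)\,p\cdot E+4E\cdot E\,.
\]
Since $w(\frac2w-12)=6n-22$, this is $\mathcal C$.

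\smallskip
\emph{The other terms containing $\hd^T$.} These are~\eqref{e1}, \eqref{e2}
and~\eqref{e3}, with coefficients $c_1$, $c_2$ and $c_3$. They add up to
$\langle c_1S^2+c_2\Fo+c_3K\bar g\rangle$ plus a function. Subtracting that function
from $\mathcal S$, and using $\Pt=F$ and $J=-\kappa$, leaves
\begin{align*}
\mathcal Z_1={}&(n-4)\big(|F|^2+|p|^2-J''\big)+2(n+2)\kappa^2
-2\bn\cdot\bn\cdot F-2\bn\cdot(Sp)\\
&+2(2n-9)\big(S^2\cdot F-\bn\cdot(Sp)+\tfrac{n-4}2|p|^2\big)\\
&+(n-2)(n-5)\big(2|\Fo|^2-\tfrac1{n-3}\bn\cdot\bn\cdot\Fo\big)
-\tfrac{n^2-6n+10}{n(n-1)}\big(\kappa K+\tfrac1{n-6}\bL K\big)\,.
\end{align*}

\emph{Scalar terms.} Put $t:=\frac{n-4}{n-3}$ and $z:=\frac{n-1}{(n-3)^2}$. The seven
remaining terms of the theorem are
\begin{align*}
\mathcal Z_2={}&z\big(L^{AB}J_{AB}-2\tr S^4\big)+\tfrac{t(n-7)}{n-6}|\hdb L|^2
-\tfrac{2t(n-5)}{n-3}\varpi+\tfrac{(3n-13)(n-2)^2}{n-3}|\Fo|^2\\
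&+\tfrac{2(2n^3-21n^2+70n-79)}{(n-3)^2}S^2\cdot\Fo
+\tfrac{2n^4-13n^3+44n^2-65n+28}{n(n-1)^2(n-3)^2}K^2\,.
\end{align*}
It remains to see that $\mathcal Z_1=\mathcal Z_2$. Substitute Lemma~\ref{scalars}
and~\eqref{easy}. The term $\tr S^4$ drops out of $\mathcal Z_2$. In $\mathcal Z_1$ the
multiples of $\kappa^2$ and $\kappa K$ add up to
\[
\Big(2(n+2)+\tfrac{4(2n-9)(n-1)}n-\tfrac{2(n^2-6n+10)}n\Big)\kappa^2
=\tfrac{2n^2-7n+4}{n(n-1)^2}K^2\,.
\]
The complete list of coefficients is:
\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{c||c|c}
&\mathcal Z_1&\mathcal Z_2\\ \hline\hline
\gamma&-t(n-1)&-z(n-3)(n-4)\\
x&-2t&-z(n-3)-\frac{n-7}{n-3}\\
u&5t(n-1)-4(n-4)&zn(n-3)+\frac{4(n-7)}{n-3}\\
\varpi&-4t&-2z(n-4)-\frac{2t(n-5)}{n-3}\\
|p|^2&2t(n-1)^2-2(n-4)(n+2)&-2t(n-7)\\
\bn\cdot\bn\cdot\Fo&t(n-1)-2-\frac{(n-2)(n-5)}{n-3}&0\\
\bL K&\frac t2+\frac{t(n-1)-2}{2n(n-1)}-\frac{n^2-6n+10}{n(n-1)(n-6)}
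&\frac{t(n-7)}{2(n-6)}\\
|\Fo|^2&t(n-1)^2+n-4+2(n-2)(n-5)&\frac{(3n-13)(n-2)^2}{n-3}\\
S^2\cdot\Fo&t(n-1)+2(2n-9)&z(n^2-7n+16)+\frac{2(2n^3-21n^2+70n-79)}{(n-3)^2}\\
K^2&t+\frac{2n^2-7n+4}{n(n-1)^2}
&\frac{n^3-7n^2+6n+8}{n(n-3)^2}+\frac{2n^4-13n^3+44n^2-65n+28}{n(n-1)^2(n-3)^2}
\end{array}
\]
The two entries of each row are equal, as one sees by clearing denominators. In
the last two rows the common values are
\[
\frac{5n^2-35n+58}{n-3}\qquad\text{and}\qquad
\frac{n^4-4n^3-4n^2+21n-12}{n(n-1)^2(n-3)}\,.
\]
Thus $\mathcal Z_1=\mathcal Z_2$, and the theorem is proved.
\end{proof}

\begin{remark}
The lemmas hold for every bundle $\cV$ with a connection. So the theorem does too,
once the term $N_BL_{CD}W^{BCDA}$ is deleted and $W_{AB}{}^\sharp$ is replaced
throughout by $\cW_{AB}$. In particular this covers twisted tractor bundles.
\end{remark}

\subsection{Proof of Corollary~\ref{five}}

Here $n=4$, $w=0$ and $\kappa=K/6$. In a geodesic scale the first line
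of~\eqref{P4} is $\bL^2+\langle8S^2-4S'-2J\bar g\rangle$, and Lemma~\ref{scale} gives
\[
-4S'-2J\bar g=4\bar P-2\bar J\bar g+12\Fo+\kappa\bar g\,.
\]
This proves the formula in that scale. For a general $g\in\cc$, the geodesic scale
inducing the same $\bar g$ is $e^{2\omega}g$, with $\omega=0$ and
$\nabla_\hn\omega=-H$ along $\Sigma$. The only other quantity affected is $\dot E_a$,
which in terms of $g$ equals $(\nabla_\hn\Omega)_{\hn a}+2H\Omega_{\hn a}$. \qed

\end{document}
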